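\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mbar}{\overline{\mathcal M}}

\title{Weinstein Conjecture and Level Curves\\ of Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short and elementary proof of the theorem of Liu and Tian
\cite{liut} that derives closed characteristics from a non-zero Gromov--Witten
invariant. The invariant is used only to supply holomorphic curves. The rest
is linear algebra, ordinary differential equations and integration. In
particular, we never take a limit of holomorphic curves. We begin with the
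terminology.

Let $(V,\omega)$ be a symplectic manifold and $S\subset V$ a compact
hypersurface without boundary. A closed characteristic of $S$ is a closed leaf
of the line field $\ker(\omega|_S)$. One says that $S$ has contact type if it
is transverse to a vector field $Y$, defined near $S$, with
$L_Y\omega=\omega$. Weinstein's conjecture \cite{w} predicts a closed
characteristic on every such $S$.

Unless we say otherwise, $V$ is closed and connected. This is the setting in
which \cite{fo} and \cite{lt} define the GW-invariants
$$\Psi_{A,g,n+2}: H_*(\Mbar_{g,n+2};{\bf Q})\times H_*(V;{\bf Q})^{n+2}
\longrightarrow{\bf Q},\qquad A\in H_2(V;{\bf Z}).$$
We say that $S$ separates $V$ if $V=V_-\cup V_+$, where $V_\pm$ are
submanifolds with $\partial V_-=\partial V_+=V_-\cap V_+=S$.

Here is the main theorem of \cite{liut}. The genus is arbitrary, and neither
semi-positivity nor non-degeneracy is assumed.

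\begin{theorem}[Liu--Tian]\label{main}
Let $S$ be a hypersurface of contact type that separates $V$. Let
$\alpha_-,\alpha_+\in H_*(V;{\bf Q})$ be represented by cycles in the
interiors of $V_-$ and $V_+$ respectively. If
$$\Psi_{A,g,n+2}(C;\alpha_-,\alpha_+,\beta_1,\dots,\beta_n)\neq0$$
for some $A,g,C,\beta_1,\dots,\beta_n$, then $S$ has a closed characteristic.
\end{theorem}

We also prove its two principal consequences in \cite{liut}. For these we do
not need $S$ to separate. Write $e$ for the class of a point.

\begin{theorem}\label{points}
If some invariant $\Psi_{A,g,n+2}(C;e,e,\beta_1,\dots,\beta_n)$ is non-zero,
then every hypersurface of contact type in $V$ has a closed characteristic.
\end{theorem}

\begin{theorem}\label{stable}
For every closed $V$ and every $l\geq1$, each compact hypersurface of contact
type in $(V\times{\bf C}^l,\omega\oplus\omega_0)$ has a closed characteristic.
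\end{theorem}

These are statements about Hamiltonian flows. For a smooth function $H$,
define $X_H$ by $\omega(X_H,\cdot)=dH$. On a regular level of $H$, the closed
orbits of $X_H$ are the closed characteristics. The flow of $Y$ moves $S$
through a family of hypersurfaces $S_t$ and only rescales $\omega$, so it
preserves characteristics. It is therefore enough to realize the $S_t$ as
levels of a function and to find a closed orbit on any one of them.

The conjecture was proved in ${\bf R}^{2n}$ by Viterbo \cite{v}. Holomorphic
spheres were brought to the problem by Floer, Hofer and Viterbo \cite{fhv},
\cite{hv}. We know of three earlier routes to Theorem \ref{main}.

The first is that of Liu and Tian, which Lu \cite{lu1}, \cite{lu2} developed
further. It adds a Hamiltonian term to the Cauchy--Riemann equation, builds
torus-equivariant virtual cycles for the new equation, and compares the
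resulting invariants with $\Psi$. The second stretches the neck along $S$ and
finds the orbit at a puncture of a limit curve. It depends on Hofer's analysis
of finite energy curves \cite{h} and on a compactness theorem such as that of
\cite{behwz}; see Chen \cite{c} for dimension four and the discussion in Wendl
\cite[Section 1.3]{we}. The third, and the closest to ours, is due to Fish and
Hofer \cite{fh}. They stretch along a whole interval of energy levels at once.
Using their theory of feral curves, they show that curves of bounded area and
bounded genus crossing these levels yield closed orbits on almost all of them.

We borrow from \cite{fh} the idea of stretching along all levels. Our
contribution is to replace the analysis of the stretched curves by a pointwise
identity. Where a holomorphic map $u:\Sigma\to V$ is immersed, the form
$u^*\omega$ and the function $H\circ u$ make $\Sigma$ a Hamiltonian system
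with one degree of freedom. Its regular orbits are closed, and the integral of
their periods over the energy is at most the area of $u$. For an explicit
sequence of almost complex structures, the identity shows that $u$ maps these
orbits to approximate orbits of $X_H$, up to a change of time. Thus only a
limit of loops has to be taken.

To state the outcome, let $T_H(h)\in[0,\infty]$ be the infimum of the periods
of the non-constant closed orbits of $X_H$ in $H^{-1}(h)$, with
$\inf\emptyset=\infty$. Call a function {\it proper over} an open interval $I$
if the preimages of compact subsets of $I$ are compact. On a closed manifold
this is automatic.

\begin{theorem}\label{period}
Let $(V,\omega)$ be a symplectic manifold, not necessarily closed, let
$H:V\to{\bf R}$ be smooth and proper over $I$, and let $E<\infty$. Suppose
that for each $\omega$-compatible almost complex structure there is a
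holomorphic map $u:\Sigma\to V$, from a possibly disconnected Riemann surface
without boundary, such that

\noindent (i) $H\circ u$ is proper over $I$ and takes every value in $I$;

\noindent (ii) $\int_\Sigma u^*\omega\leq E$.

\noindent Then
\begin{equation}\label{ineq}
\int_I T_H(h)\,dh\leq E.
\end{equation}
In particular, $H^{-1}(h)$ contains a non-constant closed orbit for almost
every $h\in I$.
\end{theorem}

With a bound on the genus, and with tame structures in place of compatible
ones, the last assertion is the main result of \cite{fh}. When the curves come
from a GW-invariant, (\ref{ineq}) is in substance the capacity estimate
\cite[Theorem 1.10]{lu2}, whose proof is based on \cite{liut}. In dimension
four, genus bounds have been avoided before by means of Taubes's compactness
theorem for currents; see for instance \cite{ch}. We use none of these
results.

Several of our ingredients are familiar. The relation between period and area
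belongs to classical mechanics. Finding an orbit as a limit of loops that
nearly solve the equation is routine in Floer theory, as is the isoperimetric
inequality used in Section \ref{cpt}. Integrals over level curves of
holomorphic maps occur throughout the theory of feral curves; see also
\cite{p}.

Section \ref{cpt} treats limits of loops. Section \ref{level} produces the
loops and proves Theorem \ref{period}. Section \ref{gw} recalls the one
property of GW-invariants that we need and deduces Theorems
\ref{main}--\ref{stable}.

\section{Compactness}\label{cpt}

In this section we prove the only compactness statement that the argument
requires. It involves no symplectic geometry.

\begin{lemma}\label{loops}
Let $X$ be a smooth nowhere vanishing vector field on a closed Riemannian
manifold $M$, and let $\tau>0$. Suppose that for infinitely many positive
integers $k$ there is a smooth loop $\gamma_k:{\bf R}/p_k{\bf Z}\to M$, with
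$0<p_k\leq\tau$, such that at all times
\begin{equation}\label{approx}
\dot\gamma_k=a_kX+\eta_k,\qquad \eta_k\perp X,\qquad 0<a_k\leq1,\qquad
|\eta_k|^2\leq \frac{a_k}{k}.
\end{equation}
Then $X$ has a closed orbit of period at most $\tau$.
\end{lemma}

\proof
Let $\varphi^t$ be the flow of $X$, and let $\lambda$ be the one-form
$\la X,\cdot\,\ra/|X|^2$. Put
$$x_k=\gamma_k(0),\qquad \sigma_k(t)=\int_0^ta_k,\qquad
s_k=\sigma_k(p_k)=\int_{\gamma_k}\lambda.$$
Then $0<s_k\leq\tau$. Embed $M$ in some ${\bf R}^N$ and extend $X$ and
$\lambda$ smoothly with compact support, so that both are Lipschitz. Below,
lengths and distances are Euclidean; on $TM$ the Euclidean norm is comparable
to the given one. The letter $c$ denotes positive constants independent of
$k$.

\medskip
\noindent Step I. {\it The numbers $s_k$ stay away from zero.}

By (\ref{approx}) and the Cauchy--Schwarz inequality, the length $L_k$ of
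$\gamma_k$ satisfies
$$L_k\leq c\int_0^{p_k}\Big(a_k+\sqrt{a_k/k}\Big)\,dt
\leq c\Big(s_k+\sqrt{\tau s_k/k}\Big).$$
Let $\lambda_k$ be the form with constant coefficients that equals $\lambda$
at $x_k$. It is exact, and $|\lambda-\lambda_k|\leq cL_k$ along $\gamma_k$.
Hence
$$s_k=\int_{\gamma_k}(\lambda-\lambda_k)\leq cL_k^2
\leq c\,s_k\Big(s_k+\frac1k\Big).$$
Dividing by $s_k$, we find $\liminf s_k\geq1/c>0$.

\medskip
\noindent Step II. {\it The orbit of $x_k$ nearly closes at time $s_k$.}

The path $y_k(t)=\varphi^{\sigma_k(t)}(x_k)$ starts at $x_k$ and solves
$\dot y_k=a_kX(y_k)$. Subtracting this equation from (\ref{approx}) and
integrating gives
$$|\gamma_k(t)-y_k(t)|\leq c\int_0^t|\gamma_k-y_k|+\frac{c}{\sqrt k},
\qquad 0\leq t\leq p_k.$$
By Gronwall's inequality, $|\gamma_k-y_k|\leq c/\sqrt k$ on $[0,p_k]$. At
$t=p_k$ this says that $|x_k-\varphi^{s_k}(x_k)|\leq c/\sqrt k$.

Along a subsequence, $x_k\to x\in M$ and $s_k\to s\leq\tau$. Then
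$\varphi^s(x)=x$, and $s>0$ by Step I.
\QED

\section{Level Curves of Holomorphic Maps}\label{level}

In this section $V$, $H$ and $I$ are as in Theorem \ref{period}, and $X=X_H$.
We show that the level curves of $H$ on suitable holomorphic curves satisfy
(\ref{approx}).

\medskip
\noindent $\bullet$ {\bf The almost complex structures}
\medskip

Fix an $\omega$-compatible almost complex structure $J$. All norms and
orthogonal complements refer to the fixed metric $\la v,w\ra=\omega(v,Jw)$.
Note that $dH=\la JX,\cdot\,\ra$. For $k\geq1$ put $\rho=1+k|X|^2$ and
$$J_kv=Jv-\frac k\rho\,\la v,X\ra\,JX-k\,\la v,JX\ra\,X.$$
This is a smooth endomorphism of $TV$, equal to $J$ where $X=0$. Where
$X\neq0$, let $P$ be the plane spanned by $X$ and $JX$. Then
\begin{equation}\label{jk}
J_kX=\rho^{-1}JX,\qquad J_k(JX)=-\rho X,\qquad J_k=J\ \mbox{ on }P^\perp.
\end{equation}
The spaces $P$ and $P^\perp$ are $J$-invariant and $\omega$-orthogonal.
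So (\ref{jk}) shows that $J_k$ is an $\omega$-compatible almost complex
structure.

\medskip
\noindent $\bullet$ {\bf The Hamiltonian flow on a curve}
\medskip

Let $u:(\Sigma,j)\to(V,J_k)$ be holomorphic and put $f=H\circ u$. The form
$u^*\omega$ is non-negative, and it is positive wherever $du\neq0$. On the
open set $\{df\neq0\}$ we may therefore define a vector field $Z$ by
$$u^*\omega(Z,\cdot)=df.$$
It has no zeros and is tangent to the levels of $f$. The next lemma is the key
to the paper.

\begin{lemma}\label{key}
At every point where $df\neq0$ we have $du(Z)=aX+\eta$, with
$$\eta\in P^\perp,\qquad 0<a\leq1,\qquad |\eta|^2\leq\frac ak.$$
\end{lemma}

\proof
At the image of such a point $X\neq0$. Put $v=du(Z)$. Since
$\la JX,v\ra=df(Z)=0$, we can write $v=aX+\eta$ with $\eta\in P^\perp$.
As $u$ is holomorphic, $du(jZ)=J_kv$, and so
$$\omega(v,J_kv)=u^*\omega(Z,jZ)=df(jZ)=dH(J_kv)=\omega(X,J_kv).$$
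This number is positive because $Z\neq0$. Substituting
$J_kv=a\rho^{-1}JX+J\eta$ at both ends, we obtain
$$a^2\,\frac{|X|^2}{\rho}+|\eta|^2=a\,\frac{|X|^2}{\rho}>0.$$
Hence $a>0$, $a^2\leq a$, and $|\eta|^2\leq a|X|^2/\rho\leq a/k$.
\QED

Now assume that $f$ is proper over $I$. The regular values of $f$ in $I$ form
an open set, which has full measure by Sard's theorem. For such a value $h$,
the level $f^{-1}(h)$ consists of finitely many circles, each a closed orbit
of $Z$. Let $\tau_u(h)$ be the sum of their minimal periods.

\begin{lemma}\label{area}
$\displaystyle\int_I\tau_u(h)\,dh\leq\int_\Sigma u^*\omega$.
\end{lemma}

\proof
Let $I'$ be a component of the set of regular values in $I$. By properness,
$f^{-1}(I')$ is a finite union of cylinders, each fibred over $I'$ by orbits
of $Z$. In particular $\tau_u$ is smooth on $I'$. On each cylinder choose a
section of $f$, and let $t$ be the time along $Z$ measured from that section.
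In the coordinates $(t,f)$ we have $Z=\partial_t$, and so
$u^*\omega=dt\wedge df$. Therefore
$$\int_{f^{-1}(I')}u^*\omega=\int_{I'}\tau_u(h)\,dh.$$
Sum over the components $I'$, and recall that $u^*\omega\geq0$ on the rest of
$\Sigma$.
\QED

\noindent {\bf Proof of Theorem \ref{period}:}

The regular values of $H$ in $I$ form an open set of full measure. Near a
compact regular level, flow boxes bound the periods of closed orbits away from
zero, and closed orbits of bounded period subconverge to a closed orbit. Thus
$T_H$ is lower semicontinuous on this set, and the integral in (\ref{ineq}) is
defined.

For each $k$ choose a $J_k$-holomorphic map $u_k$ satisfying (i) and (ii).
Almost every $h\in I$ is a regular value of $H$ and of all the functions
$H\circ u_k$. Fix such an $h$. We claim that
\begin{equation}\label{liminf}
T_H(h)\leq\liminf_{k\to\infty}\tau_{u_k}(h).
\end{equation}
We may assume that the right side is finite. Let $\tau$ be any larger number,
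so that $\tau_{u_k}(h)\leq\tau$ for infinitely many $k$. For these $k$, the
level $(H\circ u_k)^{-1}(h)$, which is non-empty by (i), contains a closed
orbit of $Z$ of period at most $\tau$. Composing it with $u_k$ gives a loop
$\gamma_k$ in the closed manifold $M=H^{-1}(h)$, on which $X$ has no zeros.
By Lemma \ref{key} these loops satisfy (\ref{approx}). Lemma \ref{loops} then
gives $T_H(h)\leq\tau$, which proves (\ref{liminf}).

By Fatou's lemma and Lemma \ref{area},
$$\int_IT_H(h)\,dh\leq\liminf_{k\to\infty}\int_I\tau_{u_k}(h)\,dh\leq E.$$
\QED

\section{GW-invariants and Closed Characteristics}\label{gw}

In this section $V$ is closed again. We first recall what it means for a
GW-invariant to be non-zero.

For an $\omega$-compatible $J$, let $\Mbar(J)$ be the space of stable
$J$-holomorphic maps of class $A$ and genus $g$ with $n+2$ marked points. The
domain of such a map is a closed connected nodal curve, and its area is
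$\omega(A)$. Stabilization of the domain and evaluation at the marked points
define a map
$$\pi_J:\Mbar(J)\longrightarrow B=\Mbar_{g,n+2}\times V^{n+2}.$$
The virtual fundamental class of $\Mbar(J)$ gives a class $G\in H_*(B;{\bf Q})$.
The number $\Psi_{A,g,n+2}(C;\alpha_-,\alpha_+,\beta_1,\dots,\beta_n)$ is the
pairing of $G$ with the cross product of the Poincar\'e duals of its
arguments. We need only the following property, which is part of the
construction of the invariants.

\medskip
\noindent {\bf (GW)} {\it The class $G$ does not depend on $J$. For every $J$,
it pairs to zero with any cohomology class of $B$ that vanishes on a
neighborhood of the image of $\pi_J$.}
\medskip

In \cite{fo} and \cite{lt} the second assertion holds because the virtual
cycle comes from an arbitrarily small perturbation of $\Mbar(J)$. In
\cite[Section 1.2]{hs} it holds because $G$ is by definition the push-forward
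under $\pi_J$ of a functional on the \v Cech cohomology of $\Mbar(J)$. The
following consequence is standard; compare \cite{p}.

\begin{lemma}\label{exist}
Suppose that
$\Psi_{A,g,n+2}(C;\alpha_-,\alpha_+,\beta_1,\dots,\beta_n)\neq0$, where
$\alpha_\pm$ are represented by cycles in compact sets $K_\pm$. Then for every
$\omega$-compatible $J$ there is a $J$-holomorphic map from a closed Riemann
surface, of area $\omega(A)$, whose image is connected and meets both $K_-$
and $K_+$.
\end{lemma}

\proof
The Poincar\'e dual of $\alpha_\pm$ comes from
$H^*(V,V\setminus K_\pm;{\bf Q})$. So the cross product that defines the
invariant vanishes on the open set
$$B\setminus\big(\Mbar_{g,n+2}\times K_-\times K_+\times V^n\big).$$
By (GW), this set cannot contain the image of $\pi_J$. Hence some map in
$\Mbar(J)$ meets $K_-$ and $K_+$. Pass to the normalization of its domain,
which changes neither the image nor the area.
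\QED

\begin{pro}\label{gwperiod}
In the situation of Lemma \ref{exist}, let $H:V\to{\bf R}$ be smooth, with
$H\leq h_-$ on $K_-$ and $H\geq h_+$ on $K_+$, where $h_-<h_+$. Then
$$\int_{h_-}^{h_+}T_H(h)\,dh\leq\omega(A).$$
\end{pro}

\proof
The maps of Lemma \ref{exist} have connected images, so they meet every level
between $h_-$ and $h_+$. Apply Theorem \ref{period} with $I=(h_-,h_+)$ and
$E=\omega(A)$.
\QED

\noindent {\bf Proof of Theorem \ref{main}:}

Let $K_\pm$ be the supports of the given cycles. Reverse the sign of $Y$ near
any component of $S$ along which it points into $V_-$, and let $\psi^t$ be the
resulting flow. It multiplies $\omega$ by $e^t$ or $e^{-t}$ near each
component, so it takes the characteristics of $S$ to those of
$S_t=\psi^t(S)$. For small $\epsilon>0$, the hypersurfaces $S_t$ with
$|t|\leq2\epsilon$ foliate a collar disjoint from $K_-\cup K_+$.

Choose a smooth non-decreasing function $\phi$ on $[-2\epsilon,2\epsilon]$
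that is constant near each end and satisfies $\phi(t)=t$ for
$|t|\leq\epsilon$. Put $H=\phi(t)$ on $S_t$, and $H=\phi(\pm2\epsilon)$ on the
rest of $V_\pm$. Then $H\leq-\epsilon$ on $K_-$, $H\geq\epsilon$ on $K_+$, and
$H^{-1}(t)=S_t$ for $|t|<\epsilon$. By Proposition \ref{gwperiod}, $T_H(t)$ is
finite for some $t\in(-\epsilon,\epsilon)$. So $S_t$ has a closed
characteristic, and $\psi^{-t}$ carries it to one on $S$.
\QED

\noindent {\bf Proof of Theorems \ref{points} and \ref{stable}:}

Let $S$ be of contact type, separating or not. Suppose that
\begin{equation}\label{onepoint}
\Psi_{A,g,n+2}(C;\alpha,e,\beta_1,\dots,\beta_n)\neq0,
\end{equation}
where $\alpha$ is represented by a cycle whose support $K_-$ misses $S$. Let
$K_+$ be a point of $S$. The flow of $Y$ gives a collar
$\bigcup_{|t|<\epsilon}S_t$ disjoint from $K_-$. Choose a smooth function
$\chi$ with compact support in $(-\epsilon,\epsilon)$ and $\chi(0)=1$. Put
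$H=\chi(t)$ on $S_t$ and $H=0$ elsewhere. Proposition \ref{gwperiod}, with
$h_-=0$ and $h_+=1$, gives a non-constant closed orbit of $X_H$. This orbit is
a closed characteristic of some $S_t$, so $S$ has one too.

Taking for $K_-$ a point outside $S$ proves Theorem \ref{points}.

In Theorem \ref{stable}, $S$ lies in $V\times U$ for some open ball
$U\subset{\bf C}^l$. After scaling the Fubini--Study form, identify $U$
symplectically with the complement of a hyperplane in ${\bf C}P^l$. Let $q$ be
a point of that hyperplane, so that $V\times\{q\}$ misses $S$ in
$V\times{\bf C}P^l$. Let $A$ be the class of a line in the second factor. Take
a product almost complex structure that is standard on ${\bf C}P^l$. The genus
zero stable maps of class $A$ then parametrize the lines in the fibres
$\{x\}\times{\bf C}P^l$, and they are unobstructed. Exactly one of these lines
joins a generic point to $V\times\{q\}$, and it meets $V\times D$ once for a
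generic hyperplane $D$. Hence
$$\Psi_{A,0,3}\big([pt];[V\times\{q\}],e,[V\times D]\big)=1.$$
This is (\ref{onepoint}) for the closed manifold $V\times{\bf C}P^l$.
\QED

\begin{remark}
{\rm The proof of Theorem \ref{main} uses only the structures $J_k$, and these
agree with $J$ outside a compact collar of $S$. It therefore applies to a
non-compact $V$ as well, provided the conclusion of Lemma \ref{exist} holds
for all compatible structures that agree with a fixed one outside a compact
set.}
\end{remark}

\begin{remark}
{\rm For $g=0$ the proof gives a closed orbit that is contractible in $V$, a
refinement of \cite{liut} noted in \cite{lu1}. Indeed, each $\gamma_k$ then
factors through a sphere. In the notation of Lemma \ref{loops}, for large $k$
in the final subsequence, $\gamma_k$ is uniformly close to the loop
$t\mapsto\varphi^{s\sigma_k(t)/s_k}(x)$, and hence homotopic to it. That loop
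is a reparametrization of the $s$-periodic orbit through $x$.}
\end{remark}

\end{document}
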